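\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\bt}{{\bm\tau}}
\newcommand{\bq}{{\bm q}}

\title{Optimal hypotheses for free cumulants and freeness\\ of unitarily invariant random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins, Gurau and Lionni obtained tensorial free cumulants as limits of finite size quantities, for local-unitary invariant random tensors all of whose trace-invariants scale like those of a Gaussian or a Wishart tensor. We replace this assumption by necessary and sufficient conditions.

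At first order, we consider pure tensors with $D\ge3$ indices and positive mixed tensors with $D\ge 2$ inputs, and assume only that the melonic moments converge and factorize. The finite size free cumulants then converge to the melonic ones if and only if the expected purities of the two-party marginals are $o(N^2)$. The same condition is necessary and sufficient for asymptotic tensor freeness from all independent tensors that satisfy it. It is automatic for pure tensors with $D=3$ and mixed tensors with $D=2$, and it can fail for every larger $D$.

At arbitrary order, we determine all the scaling functions for which convergence of the classical cumulants is equivalent to convergence of the free cumulants, and we give the moment-cumulant formulas in both directions. As an application, independent Haar rotations of deterministic tensors with bounded marginals are asymptotically free for all invariants, melonic or not.
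\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two kinds of random arrays with indices in $\{1,\dots,N\}$: \emph{pure} tensors $T_{i^1\dots i^D}$, which come with a partner $\bar T$, and \emph{mixed} tensors $A_{i^1\dots i^D;j^1\dots j^D}$. A family of them is \emph{local-unitary invariant} (\textsf{LU}-invariant) if its joint law is unchanged when all its members are transformed by the same $U=U_1\otimes\dots\otimes U_D$, $U_c\in U(N)$, through $(T,\bar T)\mapsto(UT,\bar TU^\dagger)$ or $A\mapsto UAU^\dagger$. When $\bar T$ is the complex conjugate of $T$, or when $A$ is positive semidefinite, these are unnormalized random states of a $D$-partite quantum system. We call such tensors \emph{states}.

\medskip
Collins, Gurau and Lionni \cite{CGL} attach a finite size free cumulant to each trace-invariant of an \textsf{LU}-invariant tensor. Their main results \cite[Thms.~6.2, 6.3 and 6.9]{CGL} state that, for the \emph{melonic} invariants, these quantities converge after rescaling, that the limits are related to the moments by M\"obius inversion over non-crossing permutations, and that they are additive. Tensor freeness is the vanishing of those limits which involve different tensors. The hypothesis is that the classical cumulants of \emph{all} trace-invariants scale as for a Gaussian or a Wishart tensor. For several independent tensors, this scaling is assumed jointly.

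Nechita and Park \cite{NP} proved the asymptotic tensor freeness of independent \textsf{LU}-invariant mixed tensors under another assumption, namely that all invariants scale as products of matrix traces. Buc-d'Alch\'e and Lionni \cite{BL} related the two approaches and extended them to higher orders. For pure tensors with the Gaussian scaling, they obtain the free cumulants of all orders, and the inverse formulas for connected invariants. For a second scaling, that of Gaussian tensors with a random covariance, they obtain both directions at all orders. Each of these results prescribes a particular scaling for infinitely many non-melonic invariants.

\medskip
For matrices, Voiculescu's theorem \cite{V} needs only first order information on each matrix. We show that tensors need exactly one more piece of information. Consider states whose melonic moments converge and factorize, and let $\rho_{cc'}$ be the marginal on two of the parties. We prove (Thm.~\ref{thm:first}) that \emph{the first order theory of \cite{CGL} holds if and only if $\E\Tr\rho_{cc'}^2=o(N^2)$ for all pairs of parties}. This applies both to the limit of the finite size free cumulants and to asymptotic freeness, and no joint assumption is made on independent tensors. With three parties the condition always holds, so that the analogue of Voiculescu's theorem is unconditional. With four parties or more, the unconditional statement is false.

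The gain is not only formal. The joint Gaussian scaling fails as soon as two independent states both have a non-constant limiting spectrum on the same party (Prop.~\ref{prop:unstable}). The additivity statements of \cite{CGL} therefore do not cover these sums, while Thm.~\ref{thm:first} does.

\medskip
Beyond first order a scaling function has to be chosen, and we determine which choices are possible (Thm.~\ref{thm:all}). The classical and the free cumulants converge together at a given scaling if and only if it satisfies two inequalities, each involving a single exchange of two edges. For every such scaling, the moment-cumulant formulas are invertible at all orders and independent tensors are asymptotically free. Among these scalings there is a least one above the Gaussian or the Wishart scaling. There is also one for which every connected invariant is of first order, and it governs randomly rotated deterministic states (Cor.~\ref{cor:det}).

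\medskip
The main new tool is an estimate of an arbitrary trace-invariant in terms of its distance to a melonic one (Prop.~\ref{prop:bound}). It starts from the known bound on a tensor network by the operator norms of its tensors along an acyclic orientation; see \cite{MS}, \cite[Lemma~5.4]{FMPW}, and \cite{CY} for related bounds on mixed invariants. The passage from such estimates to free cumulants, by Weingarten calculus and a triangle inequality, is that of \cite{CMSS,CGL,NP}. Monotone walks were used for tensor cumulants in \cite{HCIZ}. Our first order theorem uses positivity and is stated for states only. The theorem at arbitrary order does not use it.

\section{Notations and prerequisites}
\label{sec:not}

All families of tensors are finite, and all their moments are assumed finite.

\paragraph{Trace-invariants.}
The set of colors is $C=\{1,\dots,D\}$ in the pure case and $C=\{0,1,\dots,D\}$ in the mixed case. We let $\Delta=|C|$ and assume $\Delta\ge2$. A tuple $\bs\in S_n^D$ defines a graph with white vertices $1,\dots,n$ and black vertices $\bar1,\dots,\bar n$, in which an edge of color $c$ joins $s$ to $\overline{\sigma_c(s)}$. In the mixed case we set $\sigma_0=\mathrm{id}$; these are the thick edges of \cite{CGL}.

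We place a tensor $T$ of the family on each white vertex and a tensor $\bar T$ on each black vertex, or a tensor $A$ on each edge of color $0$. These \emph{labels} are regarded as part of $\bs$. The invariant $\Tr_\bs$ is the product of the entries, summed over one index for each edge of color $c\ge1$.

We denote by $\Pi(\bs)$ the partition of the vertices into connected components, by $K(\bs)$ their number, and by $\mathbf 1$ the one-block partition. For a function $f$ of invariants and $\pi\ge\Pi(\bs)$, we let
\[
f_\pi(\bs)=\prod_{B\in\pi}f(\bs_{|B}),\qquad f^\times(\bs)=f_{\Pi(\bs)}(\bs).
\]

\paragraph{Flips.}
A \emph{flip} exchanges the black ends of two edges of the same color $c\ge1$, and leaves the labels in place. The least number of flips leading from $\bs$ to $\bt$ is $d(\bs,\bt)=\sum_{c\ge1}|\sigma_c\tau_c^{-1}|$, where $|\nu|$ is $n$ minus the number of cycles of $\nu$. Every edge lies on a cycle. A flip of edges in two different components therefore merges these components, and any flip changes $K$ by at most one.

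\paragraph{Melonic invariants.}
Let $\Delta\ge3$. Given a matching of the white with the black vertices into \emph{pairs}, a \emph{$c$-cycle} is a cycle that alternates pairs and edges of color $c\in C$. It is \emph{trivial} if it contains a single pair. The invariant $\bs$ is \emph{melonic} if, for some matching, the incidence graph between the pairs and all these cycles is a forest. The matching is then unique, it is the canonical pairing, and the trees correspond to the components of $\bs$; see \cite[Sec.~5.2]{CGL}.

A \emph{leaf} is a pair with exactly one non-trivial cycle, so that its two vertices are joined by $\Delta-1$ edges. Removing a leaf and welding its two outer edges gives a melonic graph. The inverse operation is the \emph{insertion} of a leaf on an edge. A component with at least two pairs has at least two leaves.

A flip of two edges of the same $c$-cycle is a \emph{splitting}. It gives a melonic invariant with the same pairs and one more component. We write $\bt\preceq\bs$ if $\bt$ is obtained from $\bs$ by splittings. This is the relation $\bt\eta^{-1}\preceq\bs\eta^{-1}$ of \cite{CGL}, with $\eta$ the canonical pairing, and it implies $K(\bt)=K(\bs)+d(\bs,\bt)$. These $\bt$ form a product of lattices of non-crossing partitions \cite{NS}, with M\"obius function $\M(\bs\bt^{-1})$. Here $\M$ is the product, over all cycles of the $D$ permutations, of $(-1)^{\ell-1}\mathrm{Cat}_{\ell-1}$, where $\ell$ is the length of the cycle.

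\paragraph{Finite size free cumulants.}
Consider an \textsf{LU}-invariant family and $N\ge n$, and let $m(\bs)=\E\Tr_\bs$. Assign distinct indices to the edges of each color, and let $g(\bs)$ be $N^{nD}$ times the expectation of the corresponding product of entries. The Weingarten formula \cite{CS} gives
\begin{equation}\label{eq:mg}
m(\bs)=\sum_{\bt}N^{-d(\bs,\bt)}g(\bt),\qquad g(\bs)=\sum_\bt w(\bs,\bt)\,m(\bt),
\end{equation}
where, with $W^{(N)}$ the Weingarten function,
\begin{equation}\label{eq:w}
w(\bs,\bt)=\prod_{c=1}^DN^nW^{(N)}(\sigma_c\tau_c^{-1})=N^{-d(\bs,\bt)}\bigl(\M(\bs\bt^{-1})+O(N^{-2})\bigr).
\end{equation}
The connected parts $\Phi$ and $k$ are defined by
\begin{equation}\label{eq:conn}
m(\bs)=\sum_{\pi\ge\Pi(\bs)}\Phi_\pi(\bs),\qquad g(\bs)=\sum_{\pi\ge\Pi(\bs)}k_\pi(\bs).
\end{equation}
Thus $\Phi(\bs)$ is the classical cumulant of the invariants of the components of $\bs$, and $k(\bs)=N^{nD}\mathcal K_\bs$, where $\mathcal K_\bs$ is the finite size free cumulant of \cite[Thm.~4.10]{CGL}. By \cite[Prop.~4.11]{CGL}, $\mathcal K_\bs$ is the joint classical cumulant of the entries chosen above. For a union of independent \textsf{LU}-invariant families, it follows that
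\begin{equation}\label{eq:indep}
k(\bs)=0\quad\text{whenever $\bs$ carries labels from two different families.}
\end{equation}

\paragraph{Marginals.}
To a mixed state $A$ we associate $T=A^{1/2}$, viewed as a tensor with one index of each color in $C$. The index of color $0$ is the column index, and takes $N^D$ values. Then $\Tr_\bs$ is the contraction of copies of $T$ and of its conjugate along all the edges, as in the pure case.

In both cases, for $S\subset C$, the \emph{marginal} $\rho_S$ is the partial trace of $|T\rangle\langle T|$ over the colors outside $S$. The matrices $\rho_S$ and $\rho_{C\setminus S}$ have the same non-zero eigenvalues. For a mixed state, for instance, $\Tr\rho_0^p=\Tr A^p$ and $\Tr\rho_{0c}^2=\Tr(\Tr_cA)^2$. Each $\Tr\rho_c^p$ is a connected melonic invariant, and we denote by $\bq_c$ the one with $p=2$.

\section{First order free cumulants and asymptotic tensor freeness}
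\label{sec:first}

In this section all tensors are states, and $\Delta\ge3$.

\subsection{The purity criterion}

A family \emph{converges at first order} if there are numbers $\varphi(\bs)$, indexed by the connected melonic invariants, such that
\begin{equation}\label{eq:conv}
N^{-K(\bs)}m(\bs)\longrightarrow\varphi^\times(\bs)\qquad\text{for every melonic }\bs.
\end{equation}
As in \cite{CGL}, its melonic free cumulants are defined by either of the equivalent formulas
\begin{equation}\label{eq:kappa}
\kappa^\times(\bs)=\sum_{\bt\preceq\bs}\M(\bs\bt^{-1})\,\varphi^\times(\bt),\qquad
\varphi^\times(\bs)=\sum_{\bt\preceq\bs}\kappa^\times(\bt).
\end{equation}
Several families are \emph{asymptotically tensor free} if their union converges at first order and $\kappa(\bs)=0$ for every connected melonic $\bs$ with labels from two different families. A family satisfies the \emph{purity condition} if, for each of its tensors,
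\begin{equation}\label{eq:P}
\E\Tr\rho_{cc'}^2=o(N^2)\qquad\text{for all distinct }c,c'\in C.\tag{P}
\end{equation}

We will use one test tensor $Z$. It is the image of $\sum_{i\le N/2}e_i^{\otimes D}$ in the pure case, and of $\sum_{i\le N/2}|e_i^{\otimes D}\rangle\langle e_i^{\otimes D}|$ in the mixed case, under a Haar distributed local unitary. Its invariants are $\Tr_\bs=\lfloor N/2\rfloor^{K(\bs)}$, so it converges at first order and satisfies \eqref{eq:P}.

\begin{theorem}\label{thm:first}
Consider an \textsf{LU}-invariant family of states which converges at first order. Then $N^{nD-1}\mathcal K_\bs$ is bounded for every connected melonic $\bs$, and the following statements are equivalent:
\begin{enumerate}
\item The family satisfies \eqref{eq:P}.
\item $N^{nD-1}\mathcal K_\bs\to\kappa(\bs)$ for every connected melonic $\bs$.
\item The same holds for the invariants $\bq_c$, $c\in C$, of each tensor of the family.
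\item The family is asymptotically tensor free from every independent \textsf{LU}-invariant family of states which converges at first order and satisfies \eqref{eq:P}.
\item The family is asymptotically tensor free from an independent copy of $Z$.
\end{enumerate}
Moreover, any finite number of independent families with these properties are asymptotically tensor free. The sum of two independent tensors with these properties has them too, and its melonic free cumulants are the sums of theirs.

For pure states with $D=3$ and mixed states with $D=2$, all five statements always hold.
\end{theorem}
\begin{proof} See Appendix~\ref{app:first}. \end{proof}

The condition \eqref{eq:P} can fail for every $\Delta\ge4$. In the pure case, apply a Haar distributed local unitary to
\[
N^{-1/2}\Bigl(\sum_{i=1}^Ne_i\otimes e_i\Bigr)\otimes\Bigl(\sum_{j=1}^Ne_j^{\otimes(\Delta-2)}\Bigr).
\]
In the mixed case, also trace out the last index. All the one-party marginals of this tensor are the identity, so removing leaves shows that $\Tr_\bs=N^{K(\bs)}$ for melonic $\bs$. It has the first order limit of the standard Gaussian or Wishart tensor, but $\Tr\rho_{12}^2=N^2$. Thus, for $\Delta\ge 4$, the melonic moments of independent states do not determine whether they are asymptotically free.

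\subsection{A bound on arbitrary trace-invariants}

The sum \eqref{eq:mg} for $g(\bs)$ involves all the invariants $\bt$, even when $\bs$ is melonic. The next proposition shows that they need not be controlled by an assumption.

\begin{proposition}\label{prop:bound}
Consider a family of random states such that $\E\Tr\rho_c^p=O(N)$ for each of its tensors, each $c\in C$ and each $p\ge1$. Let $\bs$ be melonic, and let $\bt$ be any invariant on the same labeled vertices. Then
\[
\E|\Tr_\bt|=O\bigl(N^{K(\bs)+d(\bs,\bt)}\bigr).
\]
If \eqref{eq:P} holds and $\bt\not\preceq\bs$, then $\E|\Tr_\bt|=o\bigl(N^{K(\bs)+d(\bs,\bt)}\bigr)$.
\end{proposition}
\begin{proof} See Appendices~\ref{app:det} and~\ref{app:bound}. \end{proof}

\subsection{Comparison with the Gaussian and Wishart scalings}

The hypothesis of \cite{CGL} is the convergence of $N^{-r_G(\bs)}\Phi(\bs)$ for all $\bs$, where
\begin{equation}\label{eq:rG}
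r_G(\bs)=\max_{\eta\,:\,K(\bs,\eta)=1}\Bigl[n-\sum_{c\in C}|\sigma_c\eta^{-1}|\Bigr].
\end{equation}
Here $\eta\in S_n$, and $K(\bs,\eta)$ counts the components after $\eta$ is added as an extra color. This is the Gaussian scaling in the pure case and the Wishart scaling in the mixed case. One has $r_G\le1$, with equality on connected melonic invariants, so this hypothesis implies \eqref{eq:conv} and \eqref{eq:P}. It also requires
\begin{equation}\label{eq:varG}
\Var\Tr\rho_c^2=\Phi(\bq_c\sqcup\bq_c)=O(N^{2-\Delta}).
\end{equation}

\begin{proposition}\label{prop:unstable}
Consider two independent \textsf{LU}-invariant states, each converging at first order. Fix $c\ge1$, and let $v_1,v_2$ be their cumulants $\kappa(\bq_c)$, that is, the limiting variances of the spectra of their marginals of color $c$. Then their sum satisfies
\[
\liminf_{N\to\infty}\Var\Tr\rho_c^2\ge4v_1v_2.
\]
If $v_1v_2>0$, neither the sum nor the pair has the scaling $r_G$.
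\end{proposition}
\begin{proof} See Appendix~\ref{app:unstable}. \end{proof}

This happens even when each summand has the scaling $r_G$. Compress a standard Gaussian or Wishart tensor, on the color $c$, by an independent Haar distributed projection of rank $\lfloor N/2\rfloor$; Gaussian tensors with such covariances are studied in \cite{BL}. The contribution of each Wick pairing is multiplied by a power of $\lfloor N/2\rfloor/N$. The scaling is therefore unchanged, while $\kappa(\bq_c)=1/4$. Two independent copies of this tensor are covered by Thm.~\ref{thm:first}, but do not satisfy the joint hypothesis of \cite{CGL}.

\section{Free cumulants of arbitrary order}
\label{sec:all}

We now consider arbitrary tensors: $\bar T$ need not be the conjugate of $T$, and $A$ need not be Hermitian. We do not assume that expectations factorize, a property which is known to fail for real Gaussian tensors \cite{GJS}.

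\subsection{Admissible scaling functions}

A \emph{scaling function} is a real function $r$ of the isomorphism class of the graph $\bs$, the labels being ignored. We call it \emph{admissible} if:
\begin{itemize}
\item[(A1)] $|r(\bs)-r(\bt)|\le1$ whenever $\bs$ and $\bt$ differ by a flip;
\item[(A2)] $r(\bs)\ge r(\bs_1)+r(\bs_2)-1$ whenever $\bs$ is obtained from a disjoint union $\bs_1\sqcup\bs_2$ by flipping an edge of $\bs_1$ with an edge of $\bs_2$.
\end{itemize}
In (A2), $\bs_1$ and $\bs_2$ need not be connected. For $\pi\ge\Pi(\bt)$ we write $r(\pi,\bt)=\sum_{B\in\pi}r(\bt_{|B})$. When the limits exist, we let
\[
\varphi^r(\bs)=\lim_{N\to\infty}N^{-r(\bs)}\Phi(\bs),\qquad
\kappa^r(\bs)=\lim_{N\to\infty}N^{nD-r(\bs)}\mathcal K_\bs .
\]
A family \emph{scales as $r$} if $\varphi^r(\bs)$ exists for all $\bs$.

A sequence of transpositions $(s_1t_1),\dots,(s_\ell t_\ell)$ is \emph{monotone} if $s_i<t_i$ for all $i$ and $t_1\le\dots\le t_\ell$. A \emph{monotone walk} $\gamma$ from $\bs$ is a choice of one such sequence for each color $c\ge1$, read as successive flips $\sigma_c\mapsto\sigma_c\,(s\,t)$. We denote by $|\gamma|$ its total length, by $\bt_\gamma$ its endpoint, and by $\Pi(\gamma)$ the partition of the vertices generated by the sets $\{s_i,t_i\}$.

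\begin{theorem}\label{thm:all}
For a scaling function $r$, the following statements are equivalent:
\begin{enumerate}
\item $r$ is admissible.
\item For every \textsf{LU}-invariant family, all the limits $\varphi^r(\bs)$ exist if and only if all the limits $\kappa^r(\bs)$ exist.
\end{enumerate}
If $r$ is admissible, then:
\begin{itemize}
\item For a family which scales as $r$, and for every $\bs$, connected or not,
\begin{align}
\varphi^r(\bs)&=\sum_{\substack{\bt,\ \pi\ge\Pi(\bt),\ \pi\vee\Pi(\bs)=\mathbf 1\\ r(\pi,\bt)-d(\bs,\bt)=r(\bs)}}\kappa^r_\pi(\bt),\label{eq:phir}\\
\kappa^r(\bs)&=\sum_{\substack{\gamma,\ \pi\ge\Pi(\bt_\gamma),\ \pi\vee\Pi(\gamma)=\mathbf 1\\ r(\pi,\bt_\gamma)-|\gamma|=r(\bs)}}(-1)^{|\gamma|}\,\varphi^r_\pi(\bt_\gamma).\label{eq:kappar}
\end{align}
For connected $\bs$, the last expression equals $\sum\M(\bs\bt^{-1})\varphi^r_\pi(\bt)$, summed over the same set as in \eqref{eq:phir}.
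\item If independent \textsf{LU}-invariant families each scale as $r$, so does their union, and $\kappa^r(\bs)=0$ whenever $\bs$ carries labels from two families. In particular, $\kappa^r$ is additive for sums of independent tensors.
\item Every complex function on the isomorphism classes of invariants is the function $\kappa^r$ of some \textsf{LU}-invariant tensor.
\end{itemize}
\end{theorem}
\begin{proof} See Appendix~\ref{app:all}. \end{proof}

The tensors which prove the last point, and the necessity of (A1) and (A2), are in general not states. For matrices (the mixed case with $D=1$), the choice $r=2-K$ gives the higher order free cumulants of \cite{CMSS}.

\subsection{The Gaussian and Wishart scalings}

\begin{proposition}\label{prop:hull}
The function
\[
\hat r(\bs)=\max_{\eta\in S_n}\Bigl[n-\sum_{c\in C}|\sigma_c\eta^{-1}|-2\bigl(K(\bs,\eta)-1\bigr)\Bigr]
\]
is the least admissible function above $r_G$. It agrees with $r_G$ on connected invariants. For $\Delta\ge3$, $r_G$ is not admissible.
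\end{proposition}
\begin{proof} See Appendix~\ref{app:hull}. \end{proof}

A family which scales as $r_G$ also scales as $\hat r$, with $\varphi^{\hat r}(\bs)=0$ wherever $\hat r(\bs)>r_G(\bs)$. Thm.~\ref{thm:all} therefore applies to all the pure and mixed ensembles of \cite{CGL}, at all orders, and with no joint assumption on independent tensors. In the pure case, formulas of all orders for these ensembles, and for Gaussian tensors with a random covariance, are due to \cite[Sec.~5]{BL}. We claim no novelty for those instances of the theorem.

\subsection{Randomly rotated deterministic states}

\begin{corollary}\label{cor:det}
Consider finitely many families of deterministic states whose marginals $\rho_S$, $\emptyset\ne S\subsetneq C$, are bounded in operator norm uniformly in $N$. Then $\Tr_\bs=O(N)$ for every connected $\bs$.

Assume that $N^{-1}\Tr_\bs$ converges for every connected $\bs$ labeled within a single family, as is always the case along a subsequence. Rotate the families by independent Haar distributed local unitaries. Then their union scales as $r=2-K$. For every connected $\bs$, melonic or not, $N^{-1}\Tr_\bs$ converges almost surely to $\varphi^r(\bs)$, and
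\[
\varphi^r(\bs)=\sum_{K(\bt)=1+d(\bs,\bt)}(\kappa^r)^\times(\bt),\qquad
\kappa^r(\bs)=\sum_{K(\bt)=1+d(\bs,\bt)}\M(\bs\bt^{-1})\,(\varphi^r)^\times(\bt).
\]
The free cumulants of all orders which involve two families vanish.
\end{corollary}
\begin{proof} See Appendix~\ref{app:cor}. \end{proof}

For $\Delta=3$, the boundedness assumption concerns only the one-party marginals. Non-melonic invariants may be of first order here, as they are for $Z$.

\appendix

\section{Proofs of Sec.~\ref{sec:first}}

\subsection{Deterministic bounds}
\label{app:det}

In this subsection the edges of color $0$, if present, form an arbitrary perfect matching, and each vertex $v$ carries an arbitrary tensor $X_v$ with one index of each color. The range of the index of color $0$ is arbitrary.

For $S\subset C$, let $\|X\|_S$ be the operator norm of $X$ viewed as a matrix with row indices in $S$ and column indices in $C\setminus S$. Thus $\|X\|_S=\|X\|_{C\setminus S}=\|\rho_S\|_{\rm op}^{1/2}$, and $\|X\|_\emptyset$ is the Euclidean norm $\|X\|$. Let $\|X\|_*=\max_{c\in C}\|X\|_{\{c\}}$. Since the index of color $1$ takes $N$ values,
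\begin{equation}\label{eq:norms}
\|X\|_S\le\|X\|\le\sqrt N\,\|X\|_*.
\end{equation}

Given a linear order on the vertices of $\bt$, let $I(v)$ be the set of colors of the edges joining $v$ to earlier vertices. View $X_v$ as a map from the indices in $I(v)$ to the others. The contraction is the composition of these maps, each tensored with an identity, so that
\begin{equation}\label{eq:network}
|\Tr_\bt(X)|\le\prod_v\|X_v\|_{I(v)}.
\end{equation}

\paragraph{Weights.}
Fix $1\le\lambda\le\sqrt N$, and define
\[
h(S)=\begin{cases}1&\text{if }\min(|S|,\Delta-|S|)=1,\\ \lambda&\text{if }\min(|S|,\Delta-|S|)=2,\\ \sqrt N&\text{otherwise.}\end{cases}
\]
The weight of an order is $\prod_vh(I(v))$. Let $H(\bt)$ be the least weight of an order on $\bt$. We make three observations.

\smallskip
(O1) \emph{For a fixed order, a flip changes $I(v)$ for at most two vertices. Hence it multiplies the weight, and $H$, by at most $N$.} Only the four ends of the flipped edges are concerned, and the old and new neighbors of each of them along the flipped color are among these four. So $I(v)$ is unchanged for the first and for the last of the four. All the values of $h$ lie in $[1,\sqrt N]$.

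\smallskip
(O2) \emph{Inserting a leaf on an edge of any graph does not increase $H$.} Let the edge have color $c$ and ends $x<y$. Call $u$ and $u'$ the new vertices adjacent to $x$ and $y$ respectively, and place them so that $x<u<u'<y$. Then $I(u)=\{c\}$, $I(u')=C\setminus\{c\}$, and the other sets $I(v)$ are unchanged.

\smallskip
(O3) \emph{Let $\bs$ be melonic, and choose a root pair in each component. There is an order in which the vertices of each root have the sets $\emptyset$ and $C$, and those of each other pair have the sets $\{c\}$ and $C\setminus\{c\}$, for some color $c$ whose cycle through that pair is non-trivial. Its weight is $N^{K(\bs)}$.} Indeed, a component with at least two pairs has a leaf other than its root. So $\bs$ is built from the roots by insertions, and we apply the construction of (O2) at each step.

\begin{lemma}\label{lem:badflip}
If $\bs'$ is obtained from a melonic $\bs$ by a flip which is not a splitting, then $H(\bs')\le\lambda N^{K(\bs)+1/2}$.
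\end{lemma}
\begin{proof}
The flipped edges $e$ and $f$ lie in distinct $c$-cycles. If they are in different components, the flip merges two cycles that belong to different trees. Then $\bs'$ is melonic, and $H(\bs')\le N^{K(\bs)-1}$ by (O3). We now assume that they are in the same component, and argue by induction on $n$.

Suppose first that one of the two cycles is trivial, so that, say, $e$ joins the vertices $p,\bar p$ of a pair. Let $x$ and $y$ be the white and black ends of $f$. Use the order of (O3), with the pair of $x$ as the root of this component. The pair $\{p,\bar p\}$ is not the root and its $c$-cycle is trivial, so its sets are $\{c'\}$ and $C\setminus\{c'\}$ with $c'\ne c$. The flip adds or removes $c$ in at most two of the sets $I(x),I(y),I(p),I(\bar p)$.
\begin{itemize}
\item A change at $x$ does not increase the weight, since $h(I(x))=\sqrt N$ already.
\item A change at $p$ or $\bar p$ produces $\{c,c'\}$ or its complement, and costs at most $\lambda$.
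\item A change at $y$ costs at most $\sqrt N$.
\end{itemize}
The weight $N^{K(\bs)}$ is thus multiplied by at most $\lambda\sqrt N$.

Suppose now that both cycles are non-trivial, and choose a leaf of the component. Its inner edges lie in trivial cycles, so they differ from $e$ and $f$. Its two outer edges lie in the same cycle, so at most one of them is $e$ or $f$. Remove the leaf; if $e$ or $f$ was an outer edge, replace it by the welded edge. We obtain a smaller melonic graph with $K(\bs)$ components, and two edges in distinct $c$-cycles of one component. Flipping these edges and inserting the leaf again gives $\bs'$. The induction hypothesis and (O2) conclude the proof.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\bs$ be melonic, let $\bt$ be obtained from it by flips, and set $b=K(\bs)+d(\bs,\bt)$.
\begin{itemize}
\item[(a)] For every vertex $v$, $\ |\Tr_\bt(X)|\le N^{b-1/2}\,\|X_v\|\prod_{u\ne v}\|X_u\|_*$.
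\item[(b)] If $\bt\not\preceq\bs$, and if $\|X_u\|_*\le1$ and $\|X_u\|_S\le\lambda$ for all $u$ and all $|S|=2$, then $|\Tr_\bt(X)|\le\lambda N^{b-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $\lambda=\sqrt N$, so that $\|X\|_S\le h(S)\|X\|_*$ by \eqref{eq:norms}. Use the order of (O3), with the pair of $v$ as a root. For $\bs$, we have $\prod_{u\ne v}h(I(u))=N^{K(\bs)-1/2}$. By the argument of (O1), this product is at most $N^{b-1/2}$ for $\bt$. Apply \eqref{eq:network}, bounding the factor of $v$ by $\|X_v\|$.

(b) Here $\|X_u\|_S\le h(S)$ for all $S$, so $|\Tr_\bt(X)|\le H(\bt)$. Join $\bs$ to $\bt$ by $d=d(\bs,\bt)$ flips. They are not all splittings. Suppose that the first $j$ are splittings and the next one is not. After $j$ flips the graph is melonic with $K(\bs)+j$ components. Lemma~\ref{lem:badflip} and (O1) give $H(\bt)\le\lambda N^{K(\bs)+j+1/2}N^{d-j-1}=\lambda N^{b-1/2}$.
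\end{proof}

\subsection{Proof of Prop.~\ref{prop:bound}}
\label{app:bound}

We truncate the marginals. For each tensor $T$ of the family and $j\ge0$, let $P_{c,j}$ be the spectral projection of $\rho_c$ on $[0,4^j]$, and let $T^{(j)}=(\bigotimes_{c\in C}P_{c,j})T$. Then
\[
\|T^{(j)}\|_*\le2^j,\qquad\|T^{(j)}\|_S\le\|T\|_S,
\]
and $T^{(j)}=T$ for $j$ large. Define $\Lambda\ge0$ by $\Lambda^2=N^{-1}\sum_{T,c}\Tr\rho_c^{2n+1}$. By assumption, $\E\Lambda=O(1)$. The projections commute and increase with $j$, so
\[
\|T^{(j+1)}-T^{(j)}\|^2\le\|T-T^{(j)}\|^2\le\sum_c\Tr\bigl[\rho_c(1-P_{c,j})\bigr]\le4^{-2nj}N\Lambda^2.
\]

Let $\Tr^{(j)}_\bt$ be the invariant of the truncated tensors, and let $b=K(\bs)+d(\bs,\bt)$. Replace $T^{(j)}$ by $T^{(j+1)}$ one vertex at a time, and apply Lemma~\ref{lem:det}(a) at the vertex which carries the difference. This gives
\[
|\Tr^{(j+1)}_\bt-\Tr^{(j)}_\bt|\le2n\,N^b\,2^{-2nj}\Lambda\,2^{(j+1)(2n-1)}=n4^n\,2^{-j}\Lambda N^b.
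\]
Summing over $j\ge J$,
\begin{equation}\label{eq:tail}
|\Tr_\bt-\Tr^{(J)}_\bt|\le2n4^n\,2^{-J}\Lambda N^b.
\end{equation}
By Lemma~\ref{lem:det}(a) and \eqref{eq:norms}, $|\Tr_\bt^{(0)}|\le N^b$. Taking $J=0$ proves the first claim.

Now assume \eqref{eq:P} and $\bt\not\preceq\bs$. Let $\lambda$ be the maximum of $1$ and of all the $\|T\|_S$ with $|S|=2$, capped at $\sqrt N$. Since $\|T\|_S^4\le\Tr\rho_S^2$, we have $\E\lambda^4=o(N^2)$, hence $\E\lambda=o(\sqrt N)$. The tensors $2^{-J}T^{(J)}$ satisfy the hypotheses of Lemma~\ref{lem:det}(b). With \eqref{eq:tail},
\[
N^{-b}\,\E|\Tr_\bt|\le4^{nJ}N^{-1/2}\,\E\lambda+2n4^n\,2^{-J}\,\E\Lambda.
\]
Let $N\to\infty$, and then $J\to\infty$. \qed

\subsection{Proof of Thm.~\ref{thm:first}}
\label{app:first}

Convergence at first order implies $\E\Tr\rho_c^p=O(N)$, so Prop.~\ref{prop:bound} applies. For connected $\bs$ we have $N^{nD}\mathcal K_\bs=g(\bs)$, which is $O(N)$ for melonic $\bs$ by \eqref{eq:mg} and \eqref{eq:w}.

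\paragraph{From 1 to 2.}
Write $\hat m=N^{-K}m$ and $\hat g=N^{-K}g$. Under \eqref{eq:P}, Prop.~\ref{prop:bound} removes the terms $\bt\not\preceq\bs$ from \eqref{eq:mg}. For every melonic $\bs$, connected or not, we obtain
\begin{equation}\label{eq:key}
\hat g(\bs)=\sum_{\bt\preceq\bs}\M(\bs\bt^{-1})\,\hat m(\bt)+o(1).
\end{equation}
By \eqref{eq:conv} and \eqref{eq:kappa}, $\hat g(\bs)\to\kappa^\times(\bs)$. This proves 2, which contains 3.

\paragraph{From 3 to 1.}
For $n=2$, $N^2W^{(N)}$ equals $N^2/(N^2-1)$ on the identity, and $-1/N$ times this number on the transposition. Flipping the colors of a set $R$ in $\bq_c$ gives the invariant $\Tr\rho^2_{\{c\}\triangle R}$, where $\triangle$ is the symmetric difference. Hence
\[
g(\bq_c)=\Bigl(\frac{N^2}{N^2-1}\Bigr)^{D}\sum_{R\subset\{1,\dots,D\}}(-N)^{-|R|}\,\E\Tr\rho^2_{\{c\}\triangle R}.
\]
All these purities lie between $0$ and $\|T\|^4$, and $\E\|T\|^4=O(N^2)$. The terms with $|R|\ge2$ are therefore $O(1)$. The term $R=\emptyset$, together with $R=\{c\}$ if $c\ne 0$, produces $\kappa(\bq_c)$. Thus
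\[
N^{2D-1}\mathcal K_{\bq_c}=\kappa(\bq_c)-\frac1{N^2}\sum_{c'\in\{1,\dots,D\}\setminus\{c\}}\E\Tr\rho_{cc'}^2+o(1).
\]
The terms of the sum are non-negative, so 3 implies \eqref{eq:P}.

\paragraph{Freeness, and from 1 to 4.}
Consider independent \textsf{LU}-invariant families, each converging at first order and satisfying \eqref{eq:P}. The hypotheses of Prop.~\ref{prop:bound} concern individual tensors, so they hold for the union. Hence \eqref{eq:key} holds for the union, although we do not yet know that it converges. By M\"obius inversion,
\begin{equation}\label{eq:keyinv}
\hat m(\bs)=\sum_{\bt\preceq\bs}\hat g(\bt)+o(1).
\end{equation}

By \eqref{eq:conn} and \eqref{eq:indep}, $g(\bt)$ vanishes if a component of $\bt$ carries labels from two families. Otherwise it is the product, over the families, of the $g$ of the parts of $\bt$ that they label. So $\hat g(\bt)\to\tilde\kappa^\times(\bt)$, where $\tilde\kappa=\kappa$ on connected invariants labeled within one family, and $\tilde\kappa=0$ on the other connected invariants.

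By \eqref{eq:keyinv}, $\hat m(\bs)\to\sum_{\bt\preceq\bs}\tilde\kappa^\times(\bt)$, which factorizes over the components of $\bs$. The union therefore converges at first order, and its free cumulants are $\tilde\kappa$. This proves asymptotic freeness and statement 4, which contains 5.

\paragraph{From 5 to 1.}
Fix a tensor $T$ of the family, and distinct colors $c\in C$ and $c'\ge1$. The marginal $Q$ of color $c'$ of $Z$ is a Haar distributed projection of rank $\theta N=\lfloor N/2\rfloor$. Inserting a leaf labeled by $Z$ on an edge of color $c'$ inserts the matrix $Q$ on that edge.

Let $Y$ be the invariant $\bq_c$ of $T$, with $Q^\circ=Q-\theta$ inserted on both of its edges of color $c'$. Expanding, $Y$ is a combination of melonic invariants with $j\in\{0,1,2\}$ leaves labeled by $Z$, with coefficients $(-\theta)^{2-j}$. Each such leaf lies in its own $c'$-cycle, together with one pair labeled by $T$.

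Assume 5. In the second formula of \eqref{eq:kappa}, only the terms in which all these cycles are split survive. Each leaf then contributes $1/2$, and the asymptotic moment is $2^{-j}\varphi(\bq_c)$. Hence $\E Y/N\to0$.

On the other hand, let $F$ be the swap on $\mathbb C^N\otimes\mathbb C^N$. Unitary invariance and $\Tr Q^\circ=0$ give
\[
\E[Q^\circ\otimes Q^\circ]=\alpha\Bigl(F-\frac1N\Bigr),\qquad\alpha=\frac{N\theta(1-\theta)}{N^2-1}\sim\frac1{4N}.
\]
Therefore
\[
\frac{\E Y}N=\frac\alpha N\Bigl(\E\Tr\rho_{cc'}^2-\frac1N\E\Tr\rho_c^2\Bigr)=\frac{\E\Tr\rho_{cc'}^2}{4N^2}+o(1),
\]
and \eqref{eq:P} follows.

\paragraph{Remaining statements.}
Convergence of a sum and additivity of $\kappa$ follow from freeness by multilinearity. A sum satisfies \eqref{eq:P} by the triangle inequality: $(\Tr\rho_S^2)^{1/4}$ is a Schatten norm of $T$ in the pure case, and $(\Tr\rho_S^2)^{1/2}$ is the Hilbert--Schmidt norm of a partial trace of $A$ in the mixed case. Finally, if $\Delta=3$ and $c''$ is the third color, then $\E\Tr\rho_{cc'}^2=\E\Tr\rho_{c''}^2=O(N)$. \qed

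\subsection{Proof of Prop.~\ref{prop:unstable}}
\label{app:unstable}

Let $R_1,R_2$ be the marginals of color $c$ of the two states. Rotate the second state by new independent Haar unitaries $U_1,\dots,U_D$, which does not change the joint law. The marginal of the sum is
\[
R_1+U_cR_2U_c^\dagger+X+X^\dagger,
\]
where $X=0$ in the mixed case, and $X$ is the partial trace of $|T_1\rangle\langle UT_2|$ in the pure case.

Average $\Tr\rho_c^2$ over the $U_{c'}$ with $c'\neq c$. By phase invariance, the terms with unequal numbers of $X$ and $X^\dagger$ vanish. In the pure case $\Tr XX^\dagger$ averages to $N^{1-D}\Tr R_1\Tr R_2$. The result is therefore $2\Tr(R_1U_cR_2U_c^\dagger)$, plus a quantity independent of $U_c$.

Let $R_i^\circ$ be the traceless part of $R_i$. The variance of $\Tr(R_1U_cR_2U_c^\dagger)$ with respect to $U_c$ is $\Tr(R_1^\circ)^2\Tr(R_2^\circ)^2/(N^2-1)$. By the law of total variance and independence,
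\[
\Var\Tr\rho_c^2\ge\frac{4\,\E\Tr(R_1^\circ)^2\;\E\Tr(R_2^\circ)^2}{N^2-1}\longrightarrow4v_1v_2.
\]
If $v_1v_2>0$, this contradicts \eqref{eq:varG} for the sum. By multilinearity, the pair cannot scale as $r_G$ either. \qed

\section{Proofs of Sec.~\ref{sec:all}}

\subsection{Proof of Thm.~\ref{thm:all}}
\label{app:all}

\paragraph{Exact formulas.}
Insert \eqref{eq:conn} in the first formula of \eqref{eq:mg}, and group the terms $(\bt,\pi)$ according to the partition $\pi\vee\Pi(\bs)$. Each group factorizes over the blocks of this partition. Since \eqref{eq:conn} determines $\Phi$ by induction on $n$,
\begin{equation}\label{eq:exact1}
\Phi(\bs)=\sum_{\substack{\bt,\ \pi\ge\Pi(\bt)\\ \pi\vee\Pi(\bs)=\mathbf 1}}N^{-d(\bs,\bt)}\,k_\pi(\bt).
\end{equation}

For the other direction we use the following expansion \cite{MN}. For $N\ge n$, $N^nW^{(N)}(\nu)$ is the absolutely convergent sum of $(-N)^{-\ell}$ over all $\ell\ge0$ and all monotone sequences of $\ell$ transpositions with product $\nu$. Hence
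\[
g(\bs)=\sum_\gamma\ \sum_{\pi\ge\Pi(\bt_\gamma)}(-N)^{-|\gamma|}\,\Phi_\pi(\bt_\gamma).
\]
For any sequence of flips $\gamma$ from $\bs$ to $\bt$, monotone or not, we have
\begin{equation}\label{eq:join}
\Pi(\bs)\le\Pi(\bt)\vee\Pi(\gamma).
\end{equation}
Group the terms according to $\pi\vee\Pi(\gamma)$, which is thus coarser than $\Pi(\bs)$. Monotone sequences supported on disjoint blocks can be shuffled into a monotone sequence in exactly one way. So each group factorizes over the blocks, and
\begin{equation}\label{eq:exact2}
k(\bs)=\sum_{\substack{\gamma,\ \pi\ge\Pi(\bt_\gamma)\\ \pi\vee\Pi(\gamma)=\mathbf 1}}(-N)^{-|\gamma|}\,\Phi_\pi(\bt_\gamma).
\end{equation}

\paragraph{From 1 to 2.}
Let $r$ be admissible. Let $\gamma$ be any sequence of flips from $\bs$ to $\bt$, and let $\pi\ge\Pi(\bt)$ satisfy $\pi\vee\Pi(\gamma)=\mathbf 1$. We claim that
\begin{equation}\label{eq:ineq}
r(\pi,\bt)-|\gamma|\le r(\bs).
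\end{equation}
Start from $(\pi,\bt)$ and undo the flips one at a time. If the two flipped edges lie in the same block, keep the partition; otherwise merge their blocks. At each step the sum of $r$ over the blocks decreases by at most one, by (A1) in the first case and by (A2) in the second. The process ends at $(\mathbf 1,\bs)$, which proves the claim.

Suppose that all the $\kappa^r$ exist. For each term of \eqref{eq:exact1}, take for $\gamma$ a shortest sequence of flips from $\bs$ to $\bt$. By \eqref{eq:join}, the inequality \eqref{eq:ineq} applies. Dividing by $N^{r(\bs)}$, each term converges, and we obtain \eqref{eq:phir}.

Suppose that all the $\varphi^r$ exist. In \eqref{eq:exact2}, the walks of length greater than $L$ contribute $O(N^{-L-1}\max_{\pi,\bt}|\Phi_\pi(\bt)|)$, which is $o(N^{r(\bs)})$ for a large enough fixed $L$. We apply \eqref{eq:ineq} to the finitely many other terms, and obtain \eqref{eq:kappar}. For connected $\bs$ we have $k(\bs)=g(\bs)$. Using \eqref{eq:mg} and \eqref{eq:w} instead of \eqref{eq:exact2}, with the same inequality, gives the formula involving $\M$.

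\paragraph{Independent families.}
If each family scales as $r$, then $\kappa^r(\bs)$ exists for all $\bs$ labeled within one family. By \eqref{eq:indep}, it exists and vanishes for all the other $\bs$. By 2, the union scales as $r$. Additivity follows by multilinearity.

\paragraph{Prescribed cumulants.}
By \cite[Thm.~4.5]{CGL}, for each $n_0$ the non-isomorphic invariants with $1\le n\le n_0$ are linearly independent polynomials once $N$ is large enough. Here $T$ and $\bar T$ are independent variables. Choose $n_N\le N$ tending to infinity, such that this holds for $n_0=n_N$.

Consider the map which sends a tensor to the list of these invariants. A non-trivial linear combination of its coordinates is a non-constant holomorphic polynomial, so its real part is not bounded above. The range of the map therefore lies in no real half-space, and its convex hull is the whole space.

Consequently, any values $m(\bs)$, $n\le n_N$, which depend only on the isomorphism class are the moments of a finitely supported random tensor. A Haar distributed local rotation makes this tensor \textsf{LU}-invariant without changing its invariants. The relations \eqref{eq:mg} and \eqref{eq:conn} are invertible, so we may equally prescribe the $k(\bs)$ for $n\le n_N$. Prescribing $k(\bs)=a(\bs)N^{r(\bs)}$ gives $\kappa^r=a$, for any function $a$ and any $r$.

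\paragraph{From 2 to 1.}
Take $a=1$ in this construction. By 2, $\Phi(\bs)=O(N^{r(\bs)})$. All the terms of \eqref{eq:exact1} are positive, so each satisfies $r(\pi,\bt)-d(\bs,\bt)\le r(\bs)$. Taking for $\bt$ a flip of $\bs$, with $\pi=\mathbf 1$, gives (A1). Taking $\bt=\bs_1\sqcup\bs_2$, with the corresponding two-block partition, gives (A2). \qed

\subsection{Proof of Prop.~\ref{prop:hull}}
\label{app:hull}

Fix $\eta$, and consider the bracket in the definition of $\hat r$. A flip changes $\sum_c|\sigma_c\eta^{-1}|$ by $\pm1$. If it preserves $K(\bs,\eta)$, the bracket changes by $\pm1$. If it merges two components of $(\bs,\eta)$, it merges two cycles of $\sigma_c\eta^{-1}$, and the bracket changes by $-1+2=1$. The remaining case is the reverse of this one. This proves (A1).

For (A2), take the disjoint union of optimal $\eta_1$ and $\eta_2$. The bracket of $\bs_1\sqcup\bs_2$ is then $\hat r(\bs_1)+\hat r(\bs_2)-2$, and the flip increases it by one. Clearly $\hat r\ge r_G$, with equality on connected invariants.

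Any admissible $r$ satisfies $r(\bs_1\sqcup\bs_2)\ge r(\bs_1)+r(\bs_2)-2$, by (A1) and (A2). Suppose that $r\ge r_G$. Given $\eta$, let $\bs_i$ be the restrictions of $\bs$ to the components of $(\bs,\eta)$. Then
\[
r(\bs)\ge\sum_ir_G(\bs_i)-2\bigl(K(\bs,\eta)-1\bigr),
\]
and the right-hand side is at least the bracket for $\eta$. Hence $r\ge\hat r$. On the union of two invariants with $n=1$, we have $\hat r\ge0$ and $r_G=2-\Delta$. So $r_G$ is not admissible for $\Delta\ge3$. \qed

\subsection{Proof of Cor.~\ref{cor:det}}
\label{app:cor}

A connected $\bs$ has no cut vertex, since two distinct neighbors of a vertex are joined, away from that vertex, by a two-colored path. By the $st$-numbering theorem \cite{LEC}, the vertices of a connected graph with no cut vertex can be ordered so that each one, except the first and the last, has an earlier and a later neighbor. For this order, two factors of \eqref{eq:network} are $O(\sqrt N)$ and the others are $O(1)$. Hence $\Tr_\bs=O(N)$.

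The function $r=2-K$ is admissible: a flip changes $K$ by at most one, and in (A2) we have $K(\bs)=K(\bs_1)+K(\bs_2)-1$. The invariants of a single rotated family are deterministic, so its $\Phi(\bs)$ vanish for non-connected $\bs$, and it scales as $r$. By Thm.~\ref{thm:all}, the union scales as $r$, and the free cumulants involving two families vanish.

For connected $\bs$ and $\pi\ge\Pi(\bt)$,
\[
r(\pi,\bt)-d(\bs,\bt)=2\#\pi-K(\bt)-d(\bs,\bt)\le K(\bt)-d(\bs,\bt)\le1.
\]
Equality holds throughout exactly when $\pi=\Pi(\bt)$ and $K(\bt)=1+d(\bs,\bt)$. This gives the two formulas.

Finally, the complex conjugate of $\Tr_\bs$ is the invariant $\bar\bs$ obtained by exchanging white and black vertices. Thus $\Var\Tr_\bs=\Phi(\bs\sqcup\bar\bs)=O(1)$, and almost sure convergence follows from Chebyshev's inequality and the Borel--Cantelli lemma. \qed

\end{document}
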